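\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\nonmax}{\operatorname{non-max}}
\newcommand{\sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\zed}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sL}{\mathscr{L}}

\title[The Fourier transform of maximality in the quartic case]{A short evaluation of the Fourier transform of maximality in the quartic case}
\author{Claude}
\date{Autonomous unpublished manuscript}

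\begin{document}

\begin{abstract}
A short proof is given of Hough's exact formula for the Fourier transform of the set of maximal pairs of ternary quadratic forms modulo $p^2$. The proof needs no orbital exponential sums and no machine calculation, and it applies to all odd primes.
\end{abstract}

\maketitle

\section{Introduction}

In their work \cite{TT13b} on the secondary term in the count of cubic fields, Taniguchi and Thorne pass from rings to maximal rings with the help of an explicit Fourier transform modulo $p^2$ \cite{TT13a}. For quartic rings, parametrized by Bhargava \cite{B04}, the corresponding transform was determined for $p>3$ by Hough \cite{H18}. His formula is an input to the work of Shankar and Tsimerman \cite{ST25} on secondary terms for quartic fields. This article gives a new proof of the formula, which also covers $p=3$.

The proof in \cite{H18} classifies the relevant orbits modulo $p^2$ with their stabilizers, evaluates twelve families of orbital exponential sums with the aid of computer algebra, and combines these with the $20\times 20$ matrix of sums modulo $p$ found in \cite{TT16}. None of these steps is needed here. The only results quoted are Wood's geometric description of the quartic ring \cite{W11} and the list of orbits modulo $p$.

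Several ideas are borrowed. The congruences in Section \ref{max_section} are those of \cite[Section 4]{B04}, rederived in a convenient form. Breaking non-maximality into simpler conditions goes back to \cite{BST13} in the cubic case. In the quartic case, \cite{ST25} isolates the non-maximality of index $p$ and treats the rest as an error term; the identity (\ref{sieve}) below is an exact decomposition in the same spirit. Discarding the terms which depend only on the form modulo $p$, and locating the support by an orthogonality condition, are ideas from \cite{H18}. The use of subspaces and their orthogonal complements in Section \ref{zero_section} is the method of \cite{TT16}.

\subsection{Pairs of ternary quadratic forms}
Fix an odd prime $p$ and put $k=\zed/p\zed$. For $R=\zed_p$, $\zed/p^2\zed$ or $k$, let $V(R)=2\otimes\sym^2(R^3)$ be the space of pairs $(A,B)$ of quadratic forms in $u,v,w$. The group $G(R)=\GL_3(R)\times\GL_2(R)$ acts by substitution and by linear combination. Identifying forms with their Gram matrices, set
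\[
[A,C]=\tr AC,\qquad [(A,B),(C,D)]=[A,C]+[B,D],
\]
so that $[g\cdot x,\xi]=[x,g^t\cdot\xi]$. An element of $V(\zed_p)$ is \emph{maximal} if its quartic ring is maximal. This is a $G$-invariant condition modulo $p^2$. Let $\one_{\max}$ be its indicator function on $V(\zed/p^2\zed)$, let $\one_{\nonmax}=1-\one_{\max}$, and for a function $\phi$ on $V(\zed/p^j\zed)$ write
\[
\widehat\phi(\xi)=\sum_{x\in V(\zed/p^j\zed)}\phi(x)e_{p^j}([x,\xi]),\qquad e_n(t)=e^{2\pi i t/n}.
\]

The orbits of $G(k)$ on $V(k)$ are listed in \cite{TT16} and recalled below. Here $\ell$ is a non-square,
\[
h=p^2+p+1,\qquad s(a,b,c)=(p-1)^ap^b(p+1)^ch,
\]
and $\sO_{\mathrm{ns}}$ is the union of the five orbits $\sO_{1111},\sO_{112},\sO_{22},\sO_{13},\sO_4$ on which the two conics meet in four distinct points.
\begin{equation}\label{orbits}
\begin{array}{|l|l|l||l|l|l|}
\hline
\text{Orbit}&\text{Representative}&\text{Size}&\text{Orbit}&\text{Representative}&\text{Size}\\
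\hline
\sO_0&(0,0)&1&\sO_{1^4}&(w^2,uw+v^2)&s(3,2,2)\\
\sO_{D1^2}&(0,w^2)&s(1,0,1)&\sO_{1^31}&(vw,uw+v^2)&s(3,3,2)\\
\sO_{D11}&(0,vw)&s(1,1,2)/2&\sO_{1^211}&(v^2-w^2,uw)&s(3,4,2)/2\\
\sO_{D2}&(0,v^2-\ell w^2)&s(2,1,1)/2&\sO_{1^22}&(v^2-\ell w^2,uw)&s(3,4,2)/2\\
\sO_{Dns}&(0,u^2-vw)&s(2,2,1)&\sO_{1^21^2}&(w^2,uv)&s(2,4,2)/2\\
\sO_{Cs}&(w^2,vw)&s(2,1,2)&\sO_{2^2}&(w^2,u^2-\ell v^2)&s(3,4,1)/2\\
\sO_{Cns}&(vw,uw)&s(2,3,1)&\sO_{\mathrm{ns}}&&s(4,4,2)\\
\sO_{B11}&(w^2,v^2)&s(2,2,2)/2&&&\\
\sO_{B2}&(vw,v^2+\ell w^2)&s(3,2,1)/2&&&\\
\hline
\end{array}
\end{equation}

The exact formula is Theorem \ref{exact_theorem} in Section \ref{summation_section}. It has the following consequence. For $p>3$ both theorems are due to Hough.

\begin{theorem}\label{norm_theorem}
Let $p$ be odd. Then $\widehat{\one_{\nonmax}}(\xi)=0$ unless $\xi \bmod p$ lies in $\sO_0$, $\sO_{D1^2}$, $\sO_{D11}$ or $\sO_{D2}$, and
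\begin{align*}
\left\|\widehat{\one_{\nonmax}}\right\|_1&=2p^{29}+2p^{28}+4p^{27}-8p^{26}-19p^{25}-2p^{24}+20p^{23}+24p^{22}\\
&\qquad-5p^{21}-17p^{20}-5p^{19}+3p^{18}+2p^{17}-2p^{16}+p^{15}+p^{14},\\
\left\|\widehat{\one_{\nonmax}}\right\|_2^2&=p^{46}+2p^{45}+2p^{44}-3p^{43}-4p^{42}-p^{41}+3p^{40}+3p^{39}-p^{38}-p^{37},\\
\left|\supp\widehat{\one_{\nonmax}}\right|&=2p^{15}+p^{14}-2p^{13}-p^{12}+2p^{10}-p^8.
\end{align*}
\end{theorem}

The proof sums over the fibers of reduction modulo $p$ instead of over orbits. In each fiber, $\one_{\max}$ is a signed sum of the indicator functions of at most four affine subspaces. This gives the support at once, and at $\xi\not\equiv0\bmod p$ it leaves two short sums over binary forms. At $\xi\equiv0\bmod p$, the density of maximal elements in a fiber is written in terms of counts of points and lines, which the Fourier transform permutes up to powers of $p$.

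\section*{Background and notation}
The symbol $\one(\cdot)$ is $1$ if its argument holds and $0$ otherwise, $\delta_0$ is the indicator function of $0$, and $\chi$ is the Legendre symbol, with $\chi(0)=0$. For $x=(A,B)$ and $\lambda=(\lambda_1,\lambda_2)$ put $x_\lambda=\lambda_1A+\lambda_2B$. The function to be found is
\[
\Phi=p^{-12}\,\widehat{\one_{\max}},
\]
which is $G(\zed/p^2\zed)$-invariant. Constant use is made of the relation
\begin{equation}\label{orthogonality}
\sum_{z\in W}e_p([z,\eta])=|W|\,\one(\eta\in W^\perp)
\end{equation}
for a $k$-subspace $W$. Distinct monomials are orthogonal. A linear form $f$ is identified with its vector of coefficients, so that $[A,ff']=f^tAf'$ and $[A,f^2]=A(f)$.

Let $\sL$ be the set of the $p+1$ non-zero linear forms in $v,w$ over $k$, up to scalars. The map $f=f_1v+f_2w\mapsto f^*=f_2v-f_1w$ permutes $\sL$. For a linear form $\gamma$ and a quadratic form $\alpha$ in $v,w$,
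\begin{equation}\label{binary}
[uf,u\gamma]=0\Leftrightarrow f^*\mid\gamma,\qquad
[f^2,\alpha]=0\Leftrightarrow f^*\mid\alpha,\qquad
[fv,\alpha]=[fw,\alpha]=0\Leftrightarrow (f^*)^2\mid\alpha.
\end{equation}

\section{Conditions of maximality}\label{max_section}
Call $y\in V(k)$ \emph{admissible} if it belongs to the right half of (\ref{orbits}), that is, if its conics meet in finitely many points and have no common singular point. A \emph{tangency} of an admissible $y$ is a point $P$ of the intersection, over $\overline k$, at which the two gradients are dependent. There is then a unique $\lambda\in\bP^1$ such that $y_\lambda$ is singular at $P$.

There is no tangency on $\sO_{\mathrm{ns}}$, and there is a single, rational, tangency on $\sO_{1^4}$, $\sO_{1^31}$, $\sO_{1^211}$ and $\sO_{1^22}$. On $\sO_{1^21^2}$ and $\sO_{2^2}$ there are two, respectively rational and conjugate, and for both of them $y_\lambda$ is the double line of the pencil. Let $T$ be the function equal to $1$ on $\sO_{1^21^2}$, to $-1$ on $\sO_{2^2}$, and to $0$ elsewhere. Thus
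\begin{equation}\label{T}
T(cu^2,B)=\chi(\disc B(0,v,w)),\qquad c\in k^\times.
\end{equation}

\begin{theorem*}[\cite{W11}, Sections 4, 4.1 and Theorem 5.1]
Let $x=(A,B)\in V(\zed_p)$ have quartic ring $Q$. If the conics meet in finitely many points modulo $p$, then $\Spec Q$ is the subscheme $X=\{A=B=0\}$ of $\bP^2_{\zed_p}$. Otherwise $Q/pQ$ is isomorphic to one of
\[
k[z_1,z_2,z_3]/(z_1,z_2,z_3)^2,\qquad k\times k[z_1,z_2]/(z_1,z_2)^2,\qquad k[z_1,z_2]/(z_1^3,z_1z_2,z_2^2).
\]
\end{theorem*}

\begin{lemma}\label{criterion_lemma}
Let $x\in V(\zed_p)$ have reduction $y$. Then $x$ is maximal if and only if $y$ is admissible and $X$ is regular at each tangency. For admissible $y$ the following hold.
\begin{enumerate}
\item At a rational tangency $P$, regularity fails if and only if $x_\lambda(P)\equiv0\bmod p^2$. Any lifts of $P$ and $\lambda$ may be used.
\item Suppose $x=(cu^2+pA',B)$ and $T(y)\ne0$. Regularity fails at a tangency $P$, rational or not, if and only if $A'\bmod p$ vanishes at $P$.
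\end{enumerate}
\end{lemma}

\begin{proof}
The ring $Q$ is maximal exactly when it is a product of discrete valuation rings, that is, when it is regular. In that case every ideal of $Q/pQ$ is principal, which excludes the three rings above. So assume that the conics of $y$ meet in finitely many points, and $X=\Spec Q$.

Let $\mathfrak m$ be the maximal ideal of the local ring of $\bP^2_{\zed_p}$ at a closed point of $X$. This ring is regular of dimension $3$ and $X$ has dimension $1$. Hence $X$ is regular at the point if and only if $A$ and $B$, dehomogenized, are independent in $\mathfrak m/\mathfrak m^2$. Their images in $\mathfrak m/(\mathfrak m^2,p)$ are the gradients of the forms of $y$. So $X$ is regular at a transverse intersection. It is not regular at a common singular point, where $A$ and $B$ both lie on the line spanned by $p$. This proves the first claim.

For (1), move the lifts to $P=(1,0,0)$ and $\lambda=(1,0)$. Then $\mathfrak m=(p,v,w)$ and $A\equiv A(P)\bmod\mathfrak m^2$. For (2), $u\in\mathfrak m$, so $A\equiv pA'\bmod\mathfrak m^2$. In both cases $A$ lies on the line spanned by $p$ and $B$ does not, so regularity fails exactly when $A\in\mathfrak m^2$.
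\end{proof}

Let $y$ be admissible. Among its $p^{12}$ lifts to $V(\zed/p^2\zed)$, let $H_{y,P}$ be the set of those which are not regular at the rational tangency $P$. When $T(y)\neq0$, let $Z_y$ be the set of those which are regular at neither tangency. By Lemma \ref{criterion_lemma}, these sets are cosets of $pU_{y,P}$ and $pU_y$, where
\begin{equation}\label{U}
U_{y,P}=\{z\in V(k):z_\lambda(P)=0\},\qquad U_y=\{z\in V(k):z_\lambda\text{ vanishes at both tangencies}\}
\end{equation}
have dimensions $11$ and $10$. For each lift $x$ of $y$,
\begin{equation}\label{sieve}
\one_{\max}(x)=1-\sum_{P}\one(x\in H_{y,P})+T(y)\one(x\in Z_y),
\end{equation}
where $P$ runs over the rational tangencies. Indeed, on $\sO_{1^21^2}$ this is inclusion-exclusion, on $\sO_{2^2}$ the two tangencies are a single closed point, and on the other orbits the last term is absent.

\section{The exponential sums along the fibers}

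\begin{lemma}\label{fiber_lemma}
If $\xi\not\equiv0\bmod p$, then $\Phi(\xi)=0$ unless $\xi\bmod p$ lies in $\sO_{D1^2}$, $\sO_{D11}$ or $\sO_{D2}$.

Let $Y\subset V(k)$ be the set of admissible pairs $(a,uf+b)$, with $a,b$ quadratic and $f$ linear in $v,w$. Then
\begin{equation}\label{fiber_one}
\Phi\big((u^2,0)+p\eta\big)=\sum_{y\in Y}\left(-\frac1p+\frac{\one(y\in\sO_{1^21^2})}{p^2}\right)e_p([y,\eta]).
\end{equation}
If $q$ is a quadratic form in $v,w$ over $\zed/p^2\zed$ of unit discriminant, then
\begin{equation}\label{fiber_two}
\Phi\big((q,0)+p\eta\big)=\frac1{p^2}\sum_{c\in k^\times}\ \sum_{\substack{B\bmod p\\ [B,q]\equiv0}}\chi(\disc B(0,v,w))\,e_p([(cu^2,B),\eta]).
\end{equation}
\end{lemma}

\begin{proof}
Multiply (\ref{sieve}) by $e_{p^2}([x,\xi])$ and sum over the lifts of an admissible $y$. By (\ref{orthogonality}) the term $1$ contributes nothing, and $H_{y,P}$ or $Z_y$ contributes only if $\xi\bmod p$ is orthogonal to the corresponding space (\ref{U}). This means that $\xi\equiv(\lambda_1C,\lambda_2C)\bmod p$, where $C$ is as follows.
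\begin{itemize}
\item For $H_{y,P}$, the form $C$ is a multiple of $P^2$, and has rank $1$.
\item For $Z_y$, the form $C$ is orthogonal to all conics through the two tangencies. If $y_\lambda=cm^2$, these conics are spanned by the multiples of $m$ and the forms of $y$. Orthogonality to the multiples of $m$ says that $Cm=0$, so $C$ has rank at most $2$.
\end{itemize}
The first claim follows.

Let $\xi=(u^2,0)+p\eta$. Then $H_{y,P}$ contributes exactly when $P=(1,0,0)$ and $\lambda=(1,0)$. The admissible pairs with such a tangency are those of $Y$. The set $Z_y$ contributes exactly when $\lambda=(1,0)$ and $P=(1,0,0)$ is one of the two tangencies, that is, when $y\in Y\cap\sO_{1^21^2}$. In this case $Z_y\subset H_{y,P}$. On $H_{y,P}$ one has $[x,(u^2,0)]=x_\lambda(P)=0$, so the summand equals $e_p([y,\eta])$. As $|H_{y,P}|=p^{11}$ and $|Z_y|=p^{10}$, this proves (\ref{fiber_one}).

Let $\xi=(q,0)+p\eta$. Only the sets $Z_y$ can contribute, and the conditions are $\lambda=(1,0)$ and $m=u$, so that $y=(cu^2,B)$, together with $[B,q]\equiv0 \bmod p$. For $x\in Z_y$, the first form restricted to $u=0$ is a multiple of $pB(0,v,w)$. Hence $[x,(q,0)]=0$, and the summand is again $e_p([y,\eta])$. Now (\ref{fiber_two}) follows from (\ref{T}).
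\end{proof}

\section{Evaluation of exponential sums}
In the first two cases write
\begin{equation}\label{eta}
\eta=(\epsilon u^2+u\gamma'+\alpha,\ tu^2+u\gamma+\beta)\in V(k),
\end{equation}
with $\epsilon,t$ scalars, $\gamma,\gamma'$ linear forms in $v,w$, and $\alpha,\beta$ quadratic forms in $v,w$.

\subsection{Case of $\sO_{D11}$ and $\sO_{D2}$}

\begin{lemma}\label{rank_two_lemma}
If $\xi=(q,0)+p\eta$ with $q$ as in Lemma \ref{fiber_lemma}, then
\[
\Phi(\xi)=p^2\,\one(t=0,\gamma=0)\,\big(p\one(\epsilon=0)-1\big)\,\chi(\Res(q,\beta)).
\]
\end{lemma}

\begin{proof}
In (\ref{fiber_two}) the sum over $c$ gives $p\one(\epsilon=0)-1$, and the sum over the coefficients of $u^2,uv,uw$ in $B$ gives $p^3\one(t=0,\gamma=0)$. It remains to show that
\begin{equation}\label{plane}
\sum_{b\in q^\perp}\chi(\disc b)e_p([b,\beta])=p\,\chi(\Res(q,\beta)),
\end{equation}
where $q^\perp$ is the plane of binary quadratic forms over $k$ orthogonal to $q$.

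In coordinates where $q=q_1v^2+q_3w^2$, this plane consists of the forms $b_1(q_3v^2-q_1w^2)+b_2vw$, of discriminant $b_2^2+4q_1q_3b_1^2$. A non-degenerate binary form takes all non-zero values equally often, so $\chi(\disc b)$ sums to zero over the lines $kb$ of $q^\perp$. Summing along each line, the left side of (\ref{plane}) is therefore
\[
\sum_{kb\subset q^\perp}\chi(\disc b)\big(p\one([b,\beta]=0)-1\big)=p\sum_{kb\subset q^\perp\cap\beta^\perp}\chi(\disc b).
\]
If $\beta\in kq$, this vanishes, as does the resultant. Otherwise there is one line in the sum. Writing $q_i,\beta_i$ for the coefficients of $v^2,vw,w^2$, it is spanned by
\[
b=(q_2\beta_3-q_3\beta_2)v^2+2(q_3\beta_1-q_1\beta_3)vw+(q_1\beta_2-q_2\beta_1)w^2,
\]
and $\disc b=4\Res(q,\beta)$.
\end{proof}

\subsection{Case of $\sO_{D1^2}$}

\begin{lemma}\label{rank_one_lemma}
Let $\xi=(u^2,0)+p\eta$. If $\beta$ has rank $2$ then $\Phi(\xi)=0$. If $\beta\in k^\times m^2$ with $m\in\sL$, then
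\[
\Phi(\xi)=p\big(p\one(m\mid\gamma)-1\big)\big(p^2\one(m^2\mid\alpha)-1\big).
\]
If $\beta=0$, then with $\nu_j=\#\{m\in\sL:m^j\mid\alpha\}$,
\[
\Phi(\xi)=\begin{cases}
p(p-1)\big(p^2(\nu_1+\nu_2)-p-1\big)-p^5(p^2-1)\one(\alpha=0),&\gamma=0,\\
p-p^3\nu_2-p^3\one(\gamma\mid\alpha)+p^4\one(\gamma^2\mid\alpha)+p^5\one(\alpha=0),&\gamma\ne0.
\end{cases}
\]
\end{lemma}

\begin{proof}
Let $y=(a,uf+b)$. Admissibility requires $a\neq0$ and $f\ne0$. Assume both. Then $y$ is not of type $B$, since on those orbits the only common zero is singular on both conics, whereas $uf+b$ is smooth at $(1,0,0)$. So $y$ is admissible unless its forms have a common factor. Such a factor divides $a$, hence is free of $u$, hence divides $f$ and $b$. Also $y\in\sO_{1^21^2}$ exactly when $a$ is a double line on which $uf+b$ has distinct roots, that is, when $a\in k^\times f'^2$ with $f'\in\sL$ not proportional to $f$.

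Thus (\ref{fiber_one}) reads $\Phi(\xi)=-(\Sigma_1-\Sigma_2)/p+\Sigma_3/p^2$. Here $\Sigma_1$ is the sum of
\[
e_p([a,\alpha]+[uf,u\gamma]+[b,\beta])
\]
over $a\ne0$, $f\neq0$ and all $b$, $\Sigma_2$ is the part in which $f$ divides $a$ and $b$, and $\Sigma_3$ is the part with $y\in\sO_{1^21^2}$. Put $\rho_m=p\one(m\mid\gamma)-1$. By (\ref{orthogonality}) and (\ref{binary}), with $m=f^*$ and $m'=(f')^*$ running over $\sL$,
\begin{align*}
\Sigma_1&=p^3\one(\beta=0)\big(p^2\one(\gamma=0)-1\big)\big(p^3\one(\alpha=0)-1\big),\\
\Sigma_2&=p^2\sum_{m^2\mid\beta}\rho_m\big(p^2\one(m^2\mid\alpha)-1\big),\\
\Sigma_3&=p^3\one(\beta=0)\sum_{m'}\big(p\one(m'\mid\alpha)-1\big)\sum_{m\ne m'}\rho_m.
\end{align*}
If $\beta\ne0$, only $\Sigma_2$ survives, and it has at most one term. Let $\beta=0$. If $\gamma=0$ then every $\rho_m$ is $p-1$, so
\[
\Sigma_2=p^2(p-1)(p^2\nu_2-p-1),\qquad \Sigma_3=p^4(p-1)(p\nu_1-p-1).
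\]
If $\gamma\neq0$ then $\sum_m\rho_m=-1$ and $\sum_{m\neq m'}\rho_m=-p\one(m'\mid\gamma)$, so
\[
\Sigma_2=p^2\big(p^3\one(\gamma^2\mid\alpha)-p^2\nu_2+1\big),\qquad\Sigma_3=-p^4\big(p\one(\gamma\mid\alpha)-1\big).
\]
Adding the three terms gives the lemma.
\end{proof}

\subsection{Case of $\sO_0$}\label{zero_section}
Here $\Phi(p\eta)=\widehat\mu(\eta)$, where $\mu(y)$ is the proportion of lifts of $y\in V(k)$ which are maximal. It vanishes unless $y$ is admissible, and then by (\ref{sieve})
\begin{equation}\label{density}
\mu(y)=1-\frac{\#\{\text{rational tangencies of }y\}}{p}+\frac{T(y)}{p^2}.
\end{equation}

Let $S_i$ be the span of the first $i$ of the monomials $w^2,vw,uw,v^2,uv,u^2$, and let $S_3'$ be the span of $w^2,vw,v^2$. Let $N_{ij}(y)$ be the number of distinct $G(k)$-translates of $S_i\times S_j$ which contain $y$, and define $N_{33}'$ in the same way from $S_3'\times S_3'$. In terms of rational points $P$, rational lines $L$ and $\lambda\in\bP^1(k)$, the functions needed count the following.
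\[
\begin{array}{|l|l|}
\hline
N_{44}&\text{flags $P\in L$ such that both forms, restricted to $L$, vanish doubly at $P$}\\
N_{22}&\text{flags $P\in L$ such that both forms vanish on $L$ and are singular at $P$}\\
N_{15}&\text{triples $(\lambda,L,P)$ with $y_\lambda\in kL^2$ and $P\in L$ a common zero}\\
N_{16}&\text{pairs $(\lambda,L)$ with $y_\lambda\in kL^2$}\\
N_{05}&\text{pairs $(\lambda,P)$ with $y_\lambda=0$ and $P$ a common zero}\\
N_{33}&\text{lines on which both forms vanish}\\
N_{33}'&\text{points at which both forms are singular}\\
N_{06}&\text{$\lambda$ with $y_\lambda=0$}\\
\hline
\end{array}
\]
Put
\[
F=N_{15}-(N_{16}+pN_{05})+p(N_{33}+N_{33}')+p(p+1)N_{06}.
\]

\begin{lemma}\label{zero_lemma}
On $V(k)$,
\begin{align}
\mu&=1-p^{-1}N_{44}+(1-2p^{-1})N_{22}+p^{-2}F-(p^3-p^2-p)\delta_0,\label{mu}\\
\widehat\mu&=p^{12}\delta_0-p^7N_{22}+(p^4-2p^3)N_{44}+p^4F-(p^3-p^2-p).\label{muhat}
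\end{align}
\end{lemma}

\begin{proof}
The counts at $y\neq0$ are read from the representatives (\ref{orbits}). Blank entries are $0$.
{\footnotesize
\[
\begin{array}{|l|cc|cccccc|c|}
\hline
\text{Orbit}&N_{44}&N_{22}&N_{15}&N_{16}&N_{05}&N_{33}&N_{33}'&N_{06}&F\\
\hline
\mathrm{ns}&&&&&&&&&0\\
1^211,\,1^22,\,1^31&1&&&&&&&&0\\
1^4&1&&1&1&&&&&0\\
1^21^2&2&&2&1&&&&&1\\
2^2&&&&1&&&&&-1\\
\hline
B11&p+1&&2&2&&&1&&p\\
B2&p+1&&&&&&1&&p\\
Cns&p+1&&&&&1&&&p\\
Cs&2p+1&1&p+1&1&&1&1&&3p\\
Dns&p+1&&(p+1)^2&h&p+1&&&1&p\\
D2&p+1&&p+1&h&1&&1&1&p\\
D11&3p+1&2&(p+1)(2p+1)&h&2p+1&2&1&1&5p\\
D1^2&(p+1)^2&p+1&(p+1)(2p+1)&h+p&p+1&1&p+1&1&2p^2+3p\\
\hline
\end{array}
\]}%
To check the table, note that a rational common zero contributes $0$, $1$ or $p+1$ to $N_{44}$, according as the gradients there span a space of dimension $2$, $1$ or $0$. The non-zero double lines in the pencils are $w^2$ for $1^4$, $1^21^2$, $2^2$ and $Cs$; both $w^2$ and $v^2$ for $B11$; and $w^2$, at $p$ values of $\lambda$, for $D1^2$. In the last four rows the non-zero conic has $z=p+1,\,1,\,2p+1,\,p+1$ rational points, and the zero member of the pencil contributes $z$ to $N_{05}$, $h$ to $N_{16}$ and $(p+1)z$ to $N_{15}$.

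In the upper block $N_{22}=0$, $F=T$, and $N_{44}$ counts the rational tangencies, so (\ref{mu}) is (\ref{density}). In the lower block $N_{44}=p+1+pN_{22}$ and $F=p+2pN_{22}$, so the right side of (\ref{mu}) vanishes. At $y=0$ every configuration is counted, so $N_{44}=N_{22}=(p+1)h$ and $F=2ph+p(p+1)^2$, and the right side vanishes again. This proves (\ref{mu}).

Exchanging $u$ and $w$ carries $S_i^\perp$ to $S_{6-i}$ for $i\ne3$, and $S_3^\perp$ to $S_3'$. Taking orthogonal complements is a bijection from the translates of a subspace $W$ to those of $W^\perp$. Hence (\ref{orthogonality}) gives
\[
\widehat{N_{ij}}=p^{i+j}N_{6-j,6-i}\quad(i,j\neq3),\qquad \widehat{N_{33}}=p^6N_{33}',\qquad\widehat{N_{33}'}=p^6N_{33}.
\]
In particular $\widehat F=p^6F$, and (\ref{muhat}) follows from (\ref{mu}).
\end{proof}

\section{Summation}\label{summation_section}
The three cases together give Hough's formula \cite[Theorem 2]{H18}.

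\begin{theorem}\label{exact_theorem}
Let $p$ be odd. The $G(\zed/p^2\zed)$-invariant function $\Phi=p^{-12}\widehat{\one_{\max}}$ vanishes except above the orbits $\sO_0$, $\sO_{D1^2}$, $\sO_{D11}$ and $\sO_{D2}$, where it has the following values.

\smallskip\noindent
{\rm(1)} Case $\sO_0$, $\xi=p\eta$.
\[
\begin{array}{|l|l|}
\hline
\text{\rm Orbit of }\eta&\Phi(\xi)\\
\hline
\sO_0&(p-1)^4p(p+1)^2(p^5+2p^4+4p^3+4p^2+3p+1)\\
\sO_{D1^2}&-(p-1)^3p(p+1)^4\\
\sO_{D11}&-(p-1)^3p(2p^3+6p^2+4p+1)\\
\sO_{Cs}&-(p-1)^2p(p^4+2p^3-2p^2-3p-1)\\
\sO_{D2},\sO_{Dns},\sO_{Cns},\sO_{B11},\sO_{B2}&(p-1)^2p(2p^2+3p+1)\\
\sO_{1^4},\sO_{1^31},\sO_{1^211},\sO_{1^22}&p(p^3-3p^2+p+1)\\
\sO_{1^21^2}&(p-1)^2p(3p+1)\\
\sO_{2^2}&-(p-1)p(p+1)^2\\
\sO_{\mathrm{ns}}&-p^3+p^2+p\\
\hline
\end{array}
\]

\noindent
{\rm(2)} Case $\sO_{D1^2}$. Up to the group action, $\xi=(u^2,0)+p\eta$ with $\eta$ as in {\rm(\ref{eta})}. Below, $n$ is the number of triples $(\alpha,\beta,\gamma)$ in a row, which accounts for $p^4n|\sO_{D1^2}|$ frequencies. Split means having two distinct rational roots.
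{\small\rm
\[
\begin{array}{|l|l|l|l|l|}
\hline
\text{Row}&\beta,\gamma&\alpha&\Phi(\xi)&n\\
\hline
1&\beta=0,\ \gamma=0&0&-(p-1)^3p(p+1)^3&1\\
2&&\text{rank }1&(p-1)^2p(2p+1)&p^2-1\\
3&&\text{split}&(p-1)^2p(2p+1)&p(p^2-1)/2\\
4&&\text{irreducible}&-(p-1)p(p+1)&(p-1)^2p/2\\
\hline
5&\beta=0,\ \gamma\ne0&\text{rank }1,\ \gamma\mid\alpha&p(p^3-2p^2+1)&(p-1)(p^2-1)\\
6&&\text{rank }1,\ \gamma\nmid\alpha&-(p-1)p(p+1)&(p-1)p(p^2-1)\\
7&&\text{split},\ \gamma\mid\alpha&-(p-1)p(p+1)&(p-1)p(p^2-1)\\
8&&\text{split},\ \gamma\nmid\alpha&p&(p-1)^2p(p^2-1)/2\\
9&&\text{irreducible}&p&(p-1)^2p(p^2-1)/2\\
10&&0&(p-1)^2p(p+1)^2&p^2-1\\
\hline
11&\beta\in k^\times m^2,\ m\mid\gamma&m^2\mid\alpha&(p-1)^2p(p+1)&p^2(p^2-1)\\
12&&m\mid\alpha,\ m^2\nmid\alpha&-(p-1)p&(p-1)p^2(p^2-1)\\
13&&m\nmid\alpha&-(p-1)p&(p-1)p^3(p^2-1)\\
\hline
14&\beta\in k^\times m^2,\ m\nmid\gamma&m^2\mid\alpha&-(p-1)p(p+1)&(p-1)p^2(p^2-1)\\
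15&&m\mid\alpha,\ m^2\nmid\alpha&p&(p-1)^2p^2(p^2-1)\\
16&&m\nmid\alpha&p&(p-1)^2p^3(p^2-1)\\
\hline
17\text{--}23&\beta\text{ of rank }2&\text{any}&0&(p-1)p^7\\
\hline
\end{array}
\]}

\noindent
{\rm(3)} Cases $\sO_{D11}$ and $\sO_{D2}$. Up to the group action, $\xi=(q,0)+p\eta$ with $q(v,w)$ respectively split or irreducible modulo $p$, and $\eta$ as in {\rm(\ref{eta})}. Then $\Phi(\xi)=0$ unless $t=0$ and $\gamma=0$, in which case
\[
\Phi(\xi)=\begin{cases}(p-1)p^2\chi(\Res(q,\beta)),&\epsilon=0,\\ -p^2\chi(\Res(q,\beta)),&\epsilon\neq0.\end{cases}
\]
\end{theorem}

\begin{proof}
The support is given by Lemma \ref{fiber_lemma}. For (1), insert in (\ref{muhat}) the values of $N_{44}$, $N_{22}$ and $F$ from the proof of Lemma \ref{zero_lemma}. Part (2) is Lemma \ref{rank_one_lemma}, where $(\nu_1,\nu_2)$ is $(p+1,p+1)$, $(1,1)$, $(2,0)$ or $(0,0)$ according as $\alpha$ is zero, of rank $1$, split or irreducible. The numbers $n$ are found by choosing the roots of each non-zero form and then a scalar. Part (3) is Lemma \ref{rank_two_lemma}.
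\end{proof}

The rows in (2) are numbered as in \cite{H18}. Appendix \ref{appendix} matches (2) and (3) with the tables given there, including the orbit sizes.

\begin{proof}[Proof of Theorem \ref{norm_theorem}]
One has $\widehat{\one_{\nonmax}}=p^{12}(p^{12}\delta_0-\Phi)$, and
\begin{equation}\label{mass}
p^{12}-\Phi(0)=p^{10}+2p^9+2p^8-3p^7-4p^6-p^5+3p^4+3p^3-p^2-p.
\end{equation}
By Parseval's identity, the square of the $L^2$ norm is $p^{36}$ times (\ref{mass}). For the other two formulas put $K=s(4,0,2)$ and take the cases in turn.

Above $\sO_0$ all $p^{12}$ values are non-zero. They add up to $p^{12}\mu(0)=0$, so $\sum|\Phi|$ is twice the contribution of the negative values. These occur on $\sO_{D1^2},\sO_{D11},\sO_{Cs},\sO_{2^2}$ and $\sO_{\mathrm{ns}}$, and by (\ref{orbits}) the result is
\begin{multline*}
K\big(2p(p+1)^3+p^2(2p^3+6p^2+4p+1)+2p^2(p^4+2p^3-2p^2-3p-1)\\+p^5(p+1)+2p^5(p^2-p-1)\big).
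\end{multline*}

Above $\sO_{D1^2}$, $\Phi$ is non-zero exactly when $\disc\beta=0$. This holds for $p^2$ of the $p^3$ forms $\beta$, hence at $s(1,11,1)$ frequencies. The sums of $n|\Phi|$ over rows 1--4, 5--10 and 11--16 are $(p-1)^3p(p+1)$ times $2p^2+5p+2$, $4p^2+4p$ and $4p^3+4p^2$, respectively. So here $\sum|\Phi|=Kp^5(4p^3+10p^2+9p+2)$.

Above $\sO_{D11}$ and $\sO_{D2}$, the number of $\beta$ prime to $q$ is $p(p-1)^2$ and $p(p^2-1)$, respectively, and
\[
p(p-1)^2|\sO_{D11}|+p(p^2-1)|\sO_{D2}|=s(3,2,2).
\]
Since $\alpha$, $\gamma'$ and $\epsilon$ are free, $\Phi$ is non-zero at $s(3,8,2)$ frequencies, and $\sum|\Phi|=2(p-1)p^2s(3,7,2)=2Kp^9$.

Altogether the support has size $p^{12}+s(1,11,1)+s(3,8,2)$, and
\[
\|\Phi\|_1=K(2p^9+4p^8+12p^7+10p^6+7p^5+4p^4+4p^3+5p^2+2p).
\]
The $L^1$ norm of $\widehat{\one_{\nonmax}}$ is $p^{12}(\|\Phi\|_1+p^{12}-2\Phi(0))$. Expanding gives the stated polynomials.
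\end{proof}

\appendix
\section{Comparison with Hough's tables}\label{appendix}
This appendix is not used above. The rows of the tables in \cite[Theorem 2]{H18} are the classes of frequencies $\xi_0+p\eta$ under $G(\zed/p^2\zed)$ and dilation of $\eta$. Here they are described in the coordinates (\ref{eta}), and their sizes are recovered. For $\xi_0=(u^2,0)$ or $(q,0)$, each element of the stabilizer modulo $p$ lifts to the stabilizer modulo $p^2$, as $p$ is odd. So it suffices to follow the effect on $\eta$ of this stabilizer, of dilations, and of the elements congruent to $1$ modulo $p$.

Given a non-degenerate binary form over $k$, choose coordinates in which it is a multiple of $v^2-dw^2$, and let $E=k[\theta]/(\theta^2-d)$. Evaluation at $(\theta,1)$ identifies with $E$ both the linear forms and the quadratic forms modulo the given one. The resultant becomes the norm, up to a non-zero square. The similitudes of the form are generated by conjugation and by the $z\in E^\times$, which act as $z$ on linear forms and as $z^2$ on quadratic forms. Call the orbits on quadratic forms \emph{fine types}, or \emph{coarse types} if scalars are also allowed.
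\begin{itemize}
\item If $E$ is a field, the types of either kind are zero, square and non-square, of sizes $1$, $(p^2-1)/2$, $(p^2-1)/2$.
\item If $E=k\times k$, the fine types are the unordered pairs of Legendre symbols
\[
(0,0),\ (1,0),\ (1,1),\ (-1,0),\ (-1,1),\ (-1,-1),
\]
of sizes $1$, $p-1$, $(p-1)^2/4$, $p-1$, $(p-1)^2/2$, $(p-1)^2/4$. The coarse types are zero, and the non-zero elements whose norm has symbol $0$, $1$, $-1$. Their sizes are $1$, $2(p-1)$, $(p-1)^2/2$, $(p-1)^2/2$.
\end{itemize}

\subsection*{Case of $\sO_{D1^2}$}
The elements congruent to $1$ change $\epsilon,\gamma',t$ arbitrarily and fix $\alpha,\beta,\gamma$. The other operations are substitution in $v,w$, independent scaling of $\alpha,\beta,\gamma$, adding a multiple of $\beta$ to $\alpha$, and adding a directional derivative of $\beta$ to $\gamma$.

If $\beta=0$, a class is a configuration of the roots of $\alpha$ and $\gamma$ in $\bP^1$, which gives rows 1--10. If $\beta\in k^\times m^2$, then $\gamma$ matters modulo $m$ and $\alpha$ modulo $m^2$, which gives rows 11--16. If $\beta$ has rank $2$, then $\gamma$ can be removed and the class is the coarse type of $\alpha$ modulo $\beta$. In the order above, these are rows 17--20 for split $\beta$ and rows 21--23 for irreducible $\beta$. The number $n$ is the size of the type times $p^4(p^2-1)/2$ or $p^4(p-1)^2/2$, respectively.

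\subsection*{Case of $\sO_{D11}$ and $\sO_{D2}$}
The elements congruent to $1$ change $\gamma',\alpha$ arbitrarily and $\beta$ by multiples of $q$. This leaves $(\epsilon,t,\gamma,\beta)\in k^2\times E^2$. A class of $n$ such quadruples accounts for $p^6n|\sO|$ frequencies, where $\sO$ is the orbit modulo $p$. The other operations are the similitudes of $q$, the substitutions $u\mapsto cu+f(v,w)$, scaling the second form, scaling $\epsilon$, and adding a multiple of $t$ to $\epsilon$.

If $t\neq0$, one can arrange $t=1$, $\epsilon=0$, $\gamma=0$, and the class is the fine type of $\gamma^2-4t\beta$. In the order above, these are rows 1--6 for $\sO_{D11}$ and rows 1--3 for $\sO_{D2}$, and $n$ is $(p-1)p^3$ times the size of the type.

If $t=0$, then $\beta$ matters modulo $\gamma E$, and $\epsilon$ only through its vanishing. The classes are listed below. In each pair of rows the first has $\epsilon=0$ and the stated $n$, and the second has $\epsilon\neq0$ and is $p-1$ times as large.
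\[
\begin{array}{|l|l|l|l|l|}
\hline
\text{Condition}&\sO_{D11}\text{ rows}&n&\sO_{D2}\text{ rows}&n\\
\hline
\gamma\in E^\times&8,\ 11&(p-1)^2p^2&4,\ 5&p^2(p^2-1)\\
0\ne\gamma\notin E^\times,\ \beta\in\gamma E&7,\ 10&2(p-1)p&&\\
0\ne\gamma\notin E^\times,\ \beta\notin\gamma E&9,\ 12&2(p-1)^2p&&\\
\gamma=0,\ \beta=0&20,\ 19&1&11,\ 10&1\\
\gamma=0,\ 0\neq\beta\notin E^\times&13,\ 16&2(p-1)&&\\
\gamma=0,\ \chi(\Res(q,\beta))=1&14,\ 17&(p-1)^2/2&6,\ 7&(p^2-1)/2\\
\gamma=0,\ \chi(\Res(q,\beta))=-1&15,\ 18&(p-1)^2/2&8,\ 9&(p^2-1)/2\\
\hline
\end{array}
\]
With these identifications, the values in Theorem \ref{exact_theorem} and the sizes above agree with every row of \cite[Theorem 2]{H18}.

\end{document}
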